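# Necessary and sufficient conditions for exchange fluctuation theorems in an open Kitaev chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge leaving one reservoir of an open Kitaev chain is known to obey an exchange fluctuation theorem (XFT) at a few special parameter values. We determine all cases in which it does. The chain may have any length and arbitrary real site-dependent couplings, and the temperature and biases are arbitrary but fixed. There are exactly four cases, and only the affinities $\beta(\mu_L\pm\mu_R)$ and $\beta\mu_L$ occur. The key step is to show that a symmetry of the frequency-integrated generating function must hold at each frequency. We also classify the joint XFTs of charge and energy at unequal temperatures. Where no XFT exists, a sharp two-sided inequality takes its place, and the affinity $\beta\mu_L$ is recovered at large currents.

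## I. Introduction

Fluctuation theorems compare the probability of a process with that of its reverse. For the charge $q$ leaving a reservoir during a long time $\tau$, an XFT [1,2] reads

$$
\lim_{\tau\to\infty}\frac1\tau\ln\frac{P(q=I\tau)}{P(q=-I\tau)}=AI, \tag{1}
$$

with an affinity $A$ independent of the current $I$. Microreversibility guarantees such a relation when all independent currents are recorded [2]. It does not guarantee one for a single current among several. Sufficient conditions for single-current relations, and effective affinities when they fail, have been studied for Markov networks and quantum-dot circuits [3–7].

A Kitaev chain [8] between two reservoirs poses this problem in a coherent conductor, because the superconductor acts as a third terminal. Zhang and Quan [9] computed the counting statistics of three- and four-site chains. They found Eq. (1) in three special cases, governed by normal transmission, crossed Andreev reflection and local Andreev reflection. For generic parameters they argued that no simple XFT survives, and they observed a small numerical deviation in a ten-site chain. Zhang, Gu and Quan [10] added energy counting and unequal temperatures. They wrote the generating function as a sum over the three processes and gave the one-reservoir relations in the same three special cases.

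These results are sufficient conditions, and the coexistence of several processes does not by itself prove a converse. The generating function is an integral over frequency, so asymmetries at different frequencies might cancel for a suitable affinity. Different processes might also balance at one frequency, and we find that this does happen. In this article we prove the converse and describe the statistics in the remaining cases.

Section II sets up the model and its generating function. Section III states and proves the results, and Sec. IV concludes. The coefficients and two analytic lemmas are derived in the appendices.

## II. 1D Kitaev model and its counting statistics

We set $\hbar=e=k_B=1$ and consider

$$
\hat H_K=-\sum_{j=1}^N\mu_j\big(\hat c_j^\dagger\hat c_j-\tfrac12\big)+\sum_{j=1}^{N-1}\big(-\eta_j\hat c_j^\dagger\hat c_{j+1}+\Delta_j\hat c_j\hat c_{j+1}+\text{h.c.}\big), \tag{2}
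$$

with real parameters and $(\eta_j,\Delta_j)\neq(0,0)$. We call bond $j$ *normal* if $\Delta_j=0$, *pairing* if $\eta_j=0$, and *mixed* otherwise. A *Majorana bond* is a mixed bond with $|\eta_j|=|\Delta_j|$.

As in Refs. [9,10], sites $1$ and $N$ couple to wide-band reservoirs, with self-energies $-i\Gamma_L$ and $-i\Gamma_R$, where $\Gamma_{L,R}>0$. The inverse temperatures satisfy $0<\beta_{L,R}<\infty$, and $\mu_{L,R}$ are measured from the grounded superconductor. We abbreviate

$$
a=\beta_L\mu_L,\qquad b=\beta_R\mu_R .
$$

The Nambu matrix $K$ of the chain has diagonal blocks $-\mu_j\sigma_3$ and upper blocks $-(\eta_j\sigma_3+i\Delta_j\sigma_2)$. We conjugate site $j$ by $(-\sigma_3)^{j-1}$, which changes no scattering probability. The hopping blocks then become the commuting matrices

$$
D_j=\eta_j+\tilde\Delta_j\sigma_1,\qquad \tilde\Delta_j=(-1)^j\Delta_j,
$$

with eigenvalues $d_j^\pm=\eta_j\pm\tilde\Delta_j$. Let $\mathcal K$ be $K$ plus the self-energies, and let $G=(\omega-\mathcal K)^{-1}$. Eliminating the sites from left to right, with $D_0=0$, gives

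$$
\begin{aligned}
g_j&=\big[\omega+\mu_j\sigma_3+i\Gamma_L\delta_{j1}+i\Gamma_R\delta_{jN}-D_{j-1}g_{j-1}D_{j-1}\big]^{-1},\\
G_{1N}&=g_1D_1g_2\cdots D_{N-1}g_N,\qquad G_{NN}=g_N .
\end{aligned}\tag{3}
$$

The mirror recursion gives $G_{11}$. In the channels $(L+,L-,R+,R-)$, where $+$ denotes electrons and $-$ holes, the scattering matrix is

$$
S=\begin{pmatrix}r&t\\ t^{T}&r'\end{pmatrix},\quad r=1-2i\Gamma_LG_{11},\quad r'=1-2i\Gamma_RG_{NN},\quad t=-2i\sqrt{\Gamma_L\Gamma_R}\,G_{1N}.
$$

It is symmetric, rational in $\omega$, and unitary for real $\omega$. By Eq. (3), $\det t\equiv0$ exactly when there is a Majorana bond. Here and below, $\equiv$ means equality at all $\omega$. We write

$$
R=|r_{+-}|^2,\quad T_{\sigma\nu}=|t_{\sigma\nu}|^2,\quad T^L_\sigma=\sum_\nu T_{\sigma\nu},\quad T^R_\nu=\sum_\sigma T_{\sigma\nu},\quad T=\sum_{\sigma,\nu}T_{\sigma\nu}.
$$

Particle-hole symmetry means that $\omega\to-\omega$ exchanges the labels $+$ and $-$ in every scattering probability.

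Our starting point is the established long-time cumulant generating function (CGF) of the charge and energy leaving the left reservoir. It is the Levitov–Lesovik determinant in Nambu space [11,12], which is the scattering form of the Keldysh determinant used in Refs. [9,10]:

$$
\mathcal F(\lambda,\chi)=\int_0^\infty\frac{d\omega}{2\pi}\ln Z,\qquad Z=\det\big[1-n+n\,e^{\Lambda}S^\dagger e^{-\Lambda}S\big]. \tag{4}
$$

Here $\Lambda=\mathrm{diag}(\chi\omega+\lambda,\chi\omega-\lambda,0,0)$, and $n$ is diagonal with entries $n_{\alpha\sigma}=1/(e^{\beta_\alpha(\omega-\sigma\mu_\alpha)}+1)$. The real field $\lambda$ corresponds to $i\xi$ in Ref. [9].

We use the standard expansion of $Z$ in many-particle transitions [11,13]. For a set $X$ of channels, let $m_\alpha(X)$ be the number of its channels in reservoir $\alpha$, and let $Q_\alpha(X)$ be the sum of their signs. Put $x_\alpha=e^{-\beta_\alpha\omega}$ and $p_{YX}=|\det S_{YX}|^2$, where $S_{YX}$ has rows $Y$ and columns $X$. The Cauchy–Binet formula gives

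$$
Z=\frac1{\mathcal D}\sum_{|X|=|Y|}p_{YX}\,x_L^{m_L(X)}x_R^{m_R(X)}\,e^{aQ_L(X)+bQ_R(X)}\,e^{\lambda k_L+\chi\omega m}, \tag{5}
$$

where

$$
k_\alpha=Q_\alpha(X)-Q_\alpha(Y),\qquad m=m_L(X)-m_L(Y),\qquad \mathcal D=\prod_\pm(1+x_Le^{\pm a})(1+x_Re^{\pm b}).
$$

For $\beta_L=\beta_R=\beta$ and $\chi=0$, put $s=e^{\lambda+a/2}$. Appendix A reduces Eq. (5) to

$$
Z=\sum_{k=-2}^2z_ks^k,\qquad z_k=\frac{c_k}{4(\cosh\beta\omega+\cosh a)(\cosh\beta\omega+\cosh b)}\quad(k\ne0), \tag{6}
$$

$$
c_{\pm1}=w_Ne^{\mp b/2}+w_Ce^{\pm b/2},\qquad c_{\pm2}=w_A+M_Ne^{\mp b}+M_Ce^{\pm b}. \tag{7}
$$

The coefficient $z_0>0$ is fixed by $Z=1$ at $\lambda=0$. With $a_\pm=(a\pm b)/2$, the nonnegative weights are

$$
\begin{aligned}
w_N&=2T_{++}\cosh(\beta\omega+a_+)+2T_{--}\cosh(\beta\omega-a_+)+2V_N\cosh a_-,\\
w_C&=2T_{+-}\cosh(\beta\omega+a_-)+2T_{-+}\cosh(\beta\omega-a_-)+2V_C\cosh a_+,\\
w_A&=2R\cosh\beta\omega+2W\cosh b,
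\end{aligned}\tag{8}
$$

and the two-particle probabilities are

$$
\begin{aligned}
M_N&=|r_{+-}r'_{+-}-t_{++}t_{--}|^2, & V_N&=T_{++}+T_{--}+2(R-W-M_N),\\
M_C&=|r_{+-}r'_{+-}-t_{+-}t_{-+}|^2, & V_C&=T_{+-}+T_{-+}+2(R-W-M_C),\\
W&=|r_{+-}r'_{++}-t_{-+}t_{++}|^2 .
\end{aligned}\tag{9}
$$

All $z_k$ are even in $\omega$.

Write $\mathcal F(\lambda)=\mathcal F(\lambda,0)$. The rate function of the current is $h(I)=\sup_\lambda[\lambda I-\mathcal F(\lambda)]$ [14]. Equation (1) means $h(-I)-h(I)=AI$, which by Legendre duality is

$$
\mathcal F(\lambda)=\mathcal F(-A-\lambda). \tag{10}
$$

The joint XFT of charge and energy is

$$
\mathcal F(\lambda,\chi)=\mathcal F(-A-\lambda,-B-\chi) \tag{11}
$$

for all real $\lambda,\chi$, with the value $+\infty$ allowed.

## III. Exchange FT in the open Kitaev chain

**Theorem 1.** *Fix the chain, the common inverse temperature $\beta$, and $\mu_L,\mu_R$. Equation (10) holds for some real $A$ if and only if at least one of the following is true.*

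- *(i) No bond is mixed. Then $A=a-(-1)^\ell b$, where $\ell$ is the number of pairing bonds.*
- *(ii) $\mu_R=0$. Then $A=a$.*
- *(iii) $t\equiv0$. Then $A=a$.*
- *(iv) $\mu_L=0$, there is a Majorana bond, and $T^L_+\equiv T^L_-$. Then $A=0$.*

The affinity is unique, since two different reflections would make the nonconstant convex function $\mathcal F$ periodic. By Eq. (3), the identities in (iii) and (iv) amount to finitely many polynomial equations in the couplings. For a uniform chain they can be solved completely.

**Corollary.** *A uniform chain with $N\ge2$ obeys Eq. (10) if and only if $\mu_R=0$, or $\eta\Delta=0$, or the following three conditions hold together: $\mu=0$; $|\eta|=|\Delta|$; and $N\geq3$ or $\mu_L=0$.*

**Theorem 2.** *For arbitrary $\beta_L$ and $\beta_R$, Eq. (11) holds for some real $A,B$ if and only if (i), (ii) or (iii) is true. It then holds with the stated $A$ and with $B=\beta_R-\beta_L$.*

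**Theorem 3.** *At equal temperatures, every chain satisfies*

$$
\beta(\mu_L-|\mu_R|)\,I\;\le\;h(-I)-h(I)\;\le\;\beta(\mu_L+|\mu_R|)\,I\qquad(I>0). \tag{12}
$$

*Each bound is attained by chains of type (i). If some bond is mixed, both inequalities are strict for $\mu_R\neq0$, and*

$$
\lim_{I\to\infty}\big[h(-I)-h(I)-\beta\mu_LI\big]=C=\int_0^\infty\frac{d\omega}{2\pi}\ln\frac{c_2}{c_{-2}} . \tag{13}
$$

*The constant $C$ is finite, and it vanishes if there is a Majorana bond.*

### A. Trivial, pairing and decoupled cases

We first show that each of (i)–(iii) implies Eq. (11), and hence Eq. (10) at equal temperatures. Let $Z_{XY}$ be the term of Eq. (5) for the transition $X\to Y$. Since $p_{YX}=p_{XY}$,

$$
Z_{XY}(\lambda,\chi)=e^{bk_R}\,Z_{YX}(-a-\lambda,\ \beta_L-\beta_R-\chi). \tag{14}
$$

For $b=0$, summing Eq. (14) proves case (ii). If $t\equiv0$, then $Z$ does not depend on $b$, so case (iii) follows.

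In case (i), let $\ell_j$ count the pairing bonds to the left of site $j$. The matrix $\bigoplus_j(-1)^{\ell_j}\sigma_3$ commutes with $\mathcal K$. Only transitions with $k_R=-(-1)^\ell k_L$ therefore occur, and the factor $e^{bk_R}$ shifts $a$ to $a-(-1)^\ell b$. This extends the even–odd rule of Ref. [9] to any sequence of normal and pairing bonds.

### B. Reduction to a single frequency

It remains to treat chains with a mixed bond. Let $j$ be the first and $j'$ the last mixed bond, and put $e_i^2=\eta_i^2+\Delta_i^2$. We write $\simeq$ when the ratio of the two sides tends to one as $\omega\to\infty$.

Expand $G=\sum_{k\geq0}\mathcal K^k\omega^{-k-1}$ in walks along the chain. A closed walk from site 1 that avoids bond $j$ crosses each pairing bond an even number of times, so it contributes a diagonal matrix. The shortest closed walk that crosses bond $j$ contributes $D_1^2\cdots D_j^2$. The same argument applies at the right end. Hence

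$$
\begin{aligned}
(G_{11})_{+-}&\simeq2\eta_j\tilde\Delta_j\prod_{i<j}e_i^2\;\omega^{-2j-1},\\
(G_{NN})_{+-}&\simeq2\eta_{j'}\tilde\Delta_{j'}\prod_{i>j'}e_i^2\;\omega^{-2(N-j')-1},\\
G_{1N}&=\omega^{-N}\big[D_1\cdots D_{N-1}+O(1/\omega)\big].
\end{aligned}\tag{15}
$$

In particular, $R$ is a nonzero rational function that decays as a power of $\omega$. This is what the next two lemmas need.

**Lemma 1.** *Let some bond be mixed, and put $\Phi(u)=\mathcal F\big(u-\frac a2,\frac{\beta_L-\beta_R}2\big)$. As $u\to\infty$, $\Phi(u)-\Phi(-u)$ has a finite limit, which equals $C$ at equal temperatures. The symmetry $\Phi(u)=\Phi(d-u)$ is possible only for $d=0$.*

**Lemma 2.** *Let some bond be mixed and $\beta_L=\beta_R$. If $\Phi$ is even, then $c_1\equiv c_{-1}$ and $c_2\equiv c_{-2}$.*

The proofs are in Appendices B and C. Equation (10) is the symmetry in Lemma 1 with $d=a-A$, so $A=a$. By Eq. (7),

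$$
c_1-c_{-1}=2\sinh(b/2)\,(w_C-w_N),\qquad c_2-c_{-2}=2\sinh b\,(M_C-M_N).
$$

Lemma 2 thus shows that, for a chain with a mixed bond and $b\neq0$, an XFT holds if and only if

$$
w_C\equiv w_N\quad\text{and}\quad M_C\equiv M_N . \tag{16}
$$

### C. Majorana case

Suppose there is a Majorana bond, $b\ne0$, and $t\not\equiv0$. Then $\det t\equiv0$, so $M_C\equiv M_N$ by Eq. (9). Since $t$ has rank one, $T_{\sigma\nu}=T^L_\sigma T^R_\nu/T$.

The functions $e^{\beta\omega}$, $1$ and $e^{-\beta\omega}$ are linearly independent over the rational functions. If $w_C\equiv w_N$, the coefficient of $e^{\beta\omega}$ in Eq. (8) therefore gives

$$
\big(e^{a/2}T^L_+-e^{-a/2}T^L_-\big)\big(e^{b/2}T^R_+-e^{-b/2}T^R_-\big)\equiv0 .
$$

One of the two rational factors must vanish identically. If $T^R_+\equiv e^{-b}T^R_-$, the substitution $\omega\to-\omega$ gives $T^R_-\equiv e^{-b}T^R_+$. This is impossible for $b\ne0$ and $t\not\equiv0$. So the first factor vanishes, and the same substitution gives $a=0$ and $T^L_+\equiv T^L_-$. This is case (iv).

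Conversely, (iv) implies $T_{+\nu}\equiv T_{-\nu}$. Then $V_C\equiv V_N$ by Eq. (9), and $w_C\equiv w_N$ by Eq. (8), so the XFT holds. In this case normal transmission and crossed Andreev reflection are both present and balance exactly.

For the Corollary, take a uniform chain with $|\eta|=|\Delta|$. Then $D_j=2\eta\,v_jv_j^T$, where $v_j$ alternates between the vectors $(1,\pm1)^T/\sqrt2$. Equation (3) gives

$$
G_{1N}=(2\eta)^{N-1}\,g_1v_1\Big[\prod_{j=2}^{N-1}v_{j-1}^Tg_jv_j\Big]v_{N-1}^Tg_N,\qquad v_{j-1}^Tg_jv_j=-\mu\det g_j .
$$

Hence $t\equiv0$ exactly when $\mu=0$ and $N\ge3$. Otherwise the columns of $t$ are proportional to $g_1v_1$, so

$$
\frac{T^L_+}{T^L_-}=\frac{(\omega-\mu)^2+\Gamma_L^2}{(\omega+\mu)^2+\Gamma_L^2}.
$$

This ratio is identically one only for $\mu=0$. The Corollary now follows from Theorem 1.

### D. General case

Suppose some bond is mixed and none is a Majorana bond. We show that $M_C\not\equiv M_N$. Taking the difference of squares in Eq. (9),

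$$
M_C-M_N=16\Gamma_L^2\Gamma_R^2\,\mathrm{Re}\big(\Xi^*\det G_{1N}\big),\qquad \Xi=2(G_{11})_{+-}(G_{NN})_{+-}-\operatorname{per}G_{1N}, \tag{17}
$$

where per denotes the permanent. Let $d^\pm=\prod_id_i^\pm$, which are both nonzero. By Eq. (15),

$$
\det G_{1N}\simeq d^+d^-\omega^{-2N},\qquad \operatorname{per}G_{1N}\simeq\tfrac12\big[(d^+)^2+(d^-)^2\big]\omega^{-2N}.
$$

The first term of $\Xi$ has a real nonzero leading coefficient and is of order $\omega^{-2(N+1+j-j')}$. It dominates if $j'\ge j+2$, and the permanent dominates if $j'=j$.

If $j'=j+1$, the two terms have the same order. Using $4\eta_i\tilde\Delta_i=(d_i^+)^2-(d_i^-)^2$, we find

$$
\Xi\simeq-\tfrac12\Big[(d_j^+d_{j+1}^-)^2+(d_j^-d_{j+1}^+)^2\Big]\prod_{i\ne j,j+1}e_i^2\;\omega^{-2N},
$$

which is again nonzero.

In all three situations $\Xi$ and $\det G_{1N}$ have real nonzero leading coefficients. Thus Eq. (17) is nonzero at large $\omega$, condition (16) fails, and there is no XFT for $b\ne0$. This completes the proof of Theorem 1. ∎

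### E. Joint statistics of charge and energy

To finish Theorem 2, assume Eq. (11) for a chain with a mixed bond and $t\not\equiv0$. We must show that $b=0$.

In Eq. (5), the transition $X\to Y$ carries a factor $e^{-\gamma\omega}$, where $\gamma$ is affine in $\chi$ and

$$
\gamma=\begin{cases}\beta_Lm_L(Y)+\beta_Rm_R(X)&\text{at }\chi=\beta_L,\\ \beta_Lm_L(X)+\beta_Rm_R(Y)&\text{at }\chi=-\beta_R.\end{cases}
$$

For $-\beta_R<\chi<\beta_L$, all terms with $X\neq\emptyset$ decay exponentially, and $\mathcal F$ is finite. For $\chi>\beta_L$ or $\chi<-\beta_R$, a single-particle transmission term grows exponentially, and $\mathcal F=\infty$. The reflection in Eq. (11) must preserve this interval, so $B=\beta_R-\beta_L$. On its fixed line $\chi=-B/2$, Lemma 1 gives $A=a$. In particular, for small $\varepsilon>0$,

$$
\mathcal F(0,-\beta_R+\varepsilon)-\mathcal F(-a,\beta_L-\varepsilon)=0 . \tag{18}
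$$

Put $y=e^{-\varepsilon\omega}$ and $\tilde T=e^bT^R_++e^{-b}T^R_-$. Keeping the terms whose $\gamma$ vanishes at $\varepsilon=0$,

$$
\begin{aligned}
\mathcal D\,Z(0,-\beta_R+\varepsilon)&=1+\tilde Ty+|\det t|^2y^2+\dots,\\
\mathcal D\,Z(-a,\beta_L-\varepsilon)&=1+Ty+|\det t|^2y^2+\dots
\end{aligned}
$$

The omitted terms and their $\varepsilon$-derivatives decay exponentially in $\omega$, uniformly for small $\varepsilon$. Their contribution to Eq. (18) is therefore smooth up to $\varepsilon=0$.

The functions $T^R_\pm$ are nonnegative and rational, and $\omega\to-\omega$ exchanges them. Hence $T^R_\pm\simeq\frac12T_0\,\omega^{-p}$ with $T_0>0$ and $p\geq2$ even. If $b\ne0$, then $\tilde T-T\simeq(\cosh b-1)T_0\,\omega^{-p}$. The logarithm of the ratio of the displayed terms is

$$
(\tilde T-T)\,y\int_0^1\frac{d\theta}{1+[T+\theta(\tilde T-T)]y+|\det t|^2y^2}.
$$

Since $\partial_\varepsilon=-\omega\,y\partial_y$, its $p$-th derivative is $(\cosh b-1)T_0\,e^{-\varepsilon\omega}[1+o(1)]$ as $\omega\to\infty$, uniformly in $\varepsilon$. The $p$-th derivative of the left side of Eq. (18) then diverges like $(\cosh b-1)T_0/(2\pi\varepsilon)$ as $\varepsilon\to0$. This contradiction proves $b=0$. ∎

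### F. Exchange fluctuation inequalities

We now prove Theorem 3. Put $\Phi_A(u)=\mathcal F(u-A/2)$. The definition of $h$ gives

$$
h(-I)-h(I)-AI=\sup_v\big[vI-\Phi_A(-v)\big]-\sup_u\big[uI-\Phi_A(u)\big]. \tag{19}
$$

Both suprema are attained, because $\mathcal F'(\lambda)\to\pm\infty$ as $\lambda\to\pm\infty$. Indeed, at almost every $\omega$ the function $\partial_\lambda\ln Z$ tends monotonically to $\pm1$ or $\pm2$.

Equation (7) implies $e^{-k|b|}\le c_k/c_{-k}\le e^{k|b|}$ for $k=1,2$. Take $A=a+|b|$. As a Laurent polynomial in $e^u$, $Z$ then has a coefficient of $e^{ku}$ that is no larger than that of $e^{-ku}$. Therefore $\Phi_A(u)\le\Phi_A(-u)$ for $u\ge0$. It follows that, for all real $v$,

$$
vI-\Phi_A(-v)\le|v|I-\Phi_A(|v|). \tag{20}
$$

So Eq. (19) is nonpositive, which is the upper bound in Eq. (12). For $A=a-|b|$, the functions $\Phi_A(u)$ and $\Phi_A(-u)$ exchange roles, which gives the lower bound. Case (i) attains either bound, according to the parity of $\ell$.

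If a bond is mixed and $b\neq0$, then $w_A>0$ almost everywhere, and the bounds on $c_2/c_{-2}$ are strict. Equation (20) is then strict for $v\ne0$. If the first supremum in Eq. (19) is attained at $v=0$, then $\Phi_A'(0)=-I$. The second bracket has slope $2I>0$ at $u=0$, so its supremum is again strictly larger. The lower bound is treated in the same way.

Finally take $A=a$. Equation (19) lies between the values of $\Phi(u)-\Phi(-u)$ at the two maximizers. Both maximizers tend to $+\infty$ with $I$, so Lemma 1 gives Eq. (13). A Majorana bond makes $c_2\equiv c_{-2}$, and hence $C=0$. ∎

## IV. Discussion and conclusion

We have found all single-reservoir XFTs of the open Kitaev chain at a uniform temperature, and all joint charge–energy XFTs at arbitrary temperatures. Adjusting the couplings, the temperature or the biases cannot produce any affinity other than $\beta(\mu_L\pm\mu_R)$ and $\beta\mu_L$. Outside the listed cases, the first two values become the bounds of Eq. (12), and the third becomes the large-current limit of Eq. (13).

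The classification has three specific consequences.

- For the ten-site chain of Ref. [9], with $\mu=\eta=\Delta=1$ and $a=-b=0.5$, the reported slope was $0.500073$. No slope makes the XFT exact there. The ratio $[h(-I)-h(I)]/I$ lies strictly between $0$ and $1$ and tends to $1/2$.
- The XFT at the Majorana point $\mu=0$, $|\eta|=|\Delta|$ holds at all biases only for $N\ge3$. For two sites it fails whenever $\mu_L\mu_R\ne0$.
- Case (iv) can give an XFT for the charge while the joint XFT fails. An example is the two-site Majorana chain with $\mu_L=0\neq\mu_R$.

The theorems concern the long-time CGF (4), and the necessity proofs use the wide-band limit through the behavior at large frequency. We have not treated finite bands, complex couplings or interactions. The XFT of the charge alone at unequal temperatures also remains open.

## Appendix A: The coefficients of the generating function

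Let $\beta_L=\beta_R$, $\chi=0$ and $x=e^{-\beta\omega}$. The denominator in Eq. (6) is $\mathcal D/x^2$. Each term of $\mathcal DZ/x^2$ equals

$$
p_{YX}\,x^{|X|-2}\,e^{\vartheta}\,e^{bk_R/2}\,s^{k_L},\qquad \vartheta=\tfrac a2\big[Q_L(X)+Q_L(Y)\big]+\tfrac b2\big[Q_R(X)+Q_R(Y)\big].
$$

Since $S$ is unitary, Jacobi's identity for complementary minors shows that the transition $Y^c\to X^c$ has the same probability as $X\to Y$. It also has the same $(k_L,k_R)$, while $\vartheta$ and $|X|-2$ change sign. Such a pair contributes the weight $2p_{YX}\cosh[(2-|X|)\beta\omega+\vartheta]$. A transition with $Y=X^c$ is its own partner and contributes $p_{YX}$.

Call $\{L+,L-\}$ and $\{R+,R-\}$ the neutral states. The table lists one member of each pair with $k_L>0$.

| $(k_L,k_R)$ | Transitions and their probabilities |
|---|---|
| $(1,-1)$ | $L+\to R+$: $T_{++}$; $\ R-\to L-$: $T_{--}$; $\ \{L+,R-\}\to$ neutral: $V_N$ in total |
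| $(1,1)$ | $L+\to R-$: $T_{+-}$; $\ R+\to L-$: $T_{-+}$; $\ \{L+,R+\}\to$ neutral: $V_C$ in total |
| $(2,0)$ | $L+\to L-$: $R$; $\ \{L+,R+\}\to\{L-,R+\}$: $W$ |
| $(2,-2)$ | $\{L+,R-\}\to\{L-,R+\}$: $M_N$ |
| $(2,2)$ | $\{L+,R+\}\to\{L-,R-\}$: $M_C$ |

Reversing a transition changes the sign of $(k_L,k_R)$ and preserves its weight. This gives Eqs. (7) and (8).

To obtain $V_C$, compute the mean outgoing left charge for $X=\{L+,R+\}$ in two ways. The two-particle probabilities give $1-V_C-2(W+M_C)$. The single-particle probabilities give

$$
|r_{++}|^2-R+T_{++}-T_{-+}=1-2R-T_{+-}-T_{-+}.
$$

Equating the two yields $V_C$ in Eq. (9). The choice $X=\{L+,R-\}$ yields $V_N$.

## Appendix B: Proof of Lemma 1

At $\chi=(\beta_L-\beta_R)/2$ and $s=e^{\lambda+a/2}=e^u$, a term of $\mathcal DZ$ is

$$
p_{YX}\,x_L^{[m_L(X)+m_L(Y)]/2}\,x_R^{[m_R(X)+m_R(Y)]/2}\,e^{a[Q_L(X)+Q_L(Y)]/2}\,e^{bQ_R(X)}\,s^{k_L}.
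$$

Apart from inverting $s$, exchanging $X$ and $Y$ changes only the factor $e^{bQ_R(X)}$. Hence $|\ln[Z(s)/Z(1/s)]|\le2|b|$ at every frequency.

Write again $Z=\sum_kz_ks^k$, with $z_k\geq0$. For large $\omega$ the displayed terms give

$$
z_0\ge\frac1{\mathcal D},\qquad z_{\pm1}=O(\sqrt{x_Lx_R}),\qquad z_{\pm2}\ge\frac{x_LR}{\mathcal D},\qquad z_2-z_{-2}=O(x_Lx_R).
$$

For $s\ge1$ and large $\omega$, both $Z(s)$ and $Z(1/s)$ are thus at least $\frac12(1+x_LRs^2)$. Their difference is $O(\sqrt{x_Lx_R}\,s+x_Lx_Rs^2)$. Therefore, uniformly in $s\geq1$,

$$
\Big|\ln\frac{Z(s)}{Z(1/s)}\Big|=O\big(\sqrt{x_R/R}+x_R/R\big).
$$

This bound is integrable at infinity, because $R$ decays only as a power. By dominated convergence, $\Phi(u)-\Phi(-u)$ tends to the finite number $\int_0^\infty\frac{d\omega}{2\pi}\ln(z_2/z_{-2})$.

At almost every $\omega$, $\partial_u\ln Z$ increases to $2$, so $\Phi'(u)\to\infty$ by monotone convergence. If $\Phi(u)=\Phi(d-u)$, then $\Phi(u-d)-\Phi(u)=\Phi(u-d)-\Phi(d-u)$ stays bounded as $u\to\infty$. This forces $d=0$. ∎

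## Appendix C: Proof of Lemma 2

We continue the CGF around $s=\infty$ and compare the complex frequencies at which $Z(s)$ and $Z(1/s)$ vanish. All probabilities are extended to complex $\omega$ as rational functions. Put

$$
s=e^u,\qquad x=e^{-\beta\omega},\qquad \tilde Z(s,\omega)=Z(1/s,\omega),\qquad H=\partial_u\ln(Z/\tilde Z).
$$

Since $\Phi$ is even in $u$ and $Z$ is even in $\omega$, for real $u$ and any $\Omega>0$ we have

$$
J_{\rm in}+2J_{\rm out}=0,\qquad J_{\rm in}=\int_{-\Omega}^{\Omega}H\,d\omega,\quad J_{\rm out}=\int_\Omega^\infty H\,d\omega . \tag{C1}
$$

**Step 1: the inner integral is periodic.** The functions $z_{\pm2}$ are analytic near the real axis. They have finitely many real zeros, since $z_{\pm2}\ge xR/\mathcal D$ there. Take $\Omega$ beyond these zeros, and let $M$ be the factorial of their largest multiplicity, with $M=1$ if there are none.

The functions $s^{-2}Z$ and $s^{-2}\tilde Z$ are polynomials in $1/s$ with constant terms $z_2$ and $z_{-2}$. Deform $[-\Omega,\Omega]$ so that it passes above the real zeros of $z_{\pm2}$ along small semicircles. For large $|s|$, the integral of $H$ along this contour is a single-valued holomorphic function of $1/s$.

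For large real $s$, this integral differs from $J_{\rm in}$ by residues at the zeros $\omega_i(u)$ of $Z$ and $\tilde Z$ in the small half-disks. The residues are $\mp\omega_i'(u)$, with zeros listed according to multiplicity. By the Weierstrass preparation and Puiseux theorems, each $\omega_i$ is a convergent power series in $e^{-u/M}$. No zero crosses the real axis as $s>0$ varies, because $Z,\tilde Z>0$ there. So the same branches contribute for all large real $u$.

Hence $J_{\rm in}$ extends holomorphically to a half-plane $\mathrm{Re}\,u>u_0$, with period $2\pi iM$.

**Step 2: continuation of the outer integral.** As $\mathrm{Re}\,\omega\to\infty$ in any fixed horizontal strip, Eqs. (6)–(8) give

$$
z_0=1+O(x),\qquad z_{\pm1}=O(x),\qquad z_{\pm2}=xR+O(x^2).
$$

Put $y=xRs^2$. Uniformly for $|s|\ge1$, it follows that

$$
|Z-1-y|+|\tilde Z-1-y|\le\text{const}\cdot|x/R|^{1/2}(1+|y|). \tag{C2}
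$$

Let $\Sigma$ be the half-strip $\mathrm{Re}\,\omega\ge\Omega$, $0\le\mathrm{Im}\,\omega\le4\pi M/\beta$. Choose $\Omega$ so large that three bounds hold on a neighborhood of $\Sigma$ of fixed width:

- the right side of Eq. (C2) is at most $\frac14(1+|y|)$;
- $|\arg R|\le\pi/4$;
- $|R'/R|\le\beta/2$.

Then $Z$ and $\tilde Z$ have no zeros where $|\arg y|\le\pi/2$, where $|y|>2$, or where $|y|<1/2$.

Let $u=u_1+i\theta$, with $u_1$ large and $0\le\theta\le2\pi M$. Integrate $H$ vertically from $\Omega$ to $\Omega+2i\theta/\beta$, and then horizontally to infinity. On the vertical part $|y|>2$, and on the horizontal part $\arg y=\arg R$. The contour therefore meets no zero, even after small changes of $u$ or $\theta$. Since $H$ decays exponentially at infinity, these integrals continue $J_{\rm out}$ analytically from $u_1$ to $u_1+2\pi iM$.

By Eq. (C1) and Step 1, the continuation returns to its initial value. The integrand also returns to itself, so $\oint_{\partial\Sigma}H\,d\omega=0$. Let $\omega_n$ and $\tilde\omega_n$ be the zeros of $Z$ and $\tilde Z$ in $\Sigma$. The residue theorem gives, for all large real $u$,

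$$
\frac{d}{du}\Big[\sum_n\tilde\omega_n(u)-\sum_n\omega_n(u)\Big]=0 . \tag{C3}
$$

**Step 3: location of the zeros.** Let $\omega_*\sim2u/\beta$ be the real point of $\Sigma$ at which $y=1$, and write $\omega=\omega_*+\zeta/\beta$. All zeros in $\Sigma$ have $\frac12\le|y|\le2$. The bound on $R'/R$ then confines them to a bounded set of $\zeta$.

By Eq. (C2), both $Z$ and $\tilde Z$ tend to $1+e^{-\zeta}$ as $u\to\infty$, locally uniformly in $\zeta$. By Hurwitz's theorem, each has exactly $2M$ zeros in $\Sigma$. These zeros are simple, and

$$
\zeta_n,\ \tilde\zeta_n\to i\pi(2n+1),\qquad n=0,\dots,2M-1 .
$$

Suppose now that $Z\not\equiv\tilde Z$. We have

$$
Z-\tilde Z=\sum_{k=1,2}(z_k-z_{-k})(s^k-s^{-k}).
$$

By Eqs. (6)–(8), a difference $z_k-z_{-k}$ that is not identically zero behaves in $\Sigma$ as $\gamma_kx^{\kappa_k}\omega^{l_k}[1+o(1)]$. Here $\gamma_k\ne0$, $l_k$ is an integer, $\kappa_1\in\{1,2,3\}$ and $\kappa_2=2$. For bounded $\zeta$, it contributes $\epsilon_k(u)[e^{-\kappa_k\zeta}+o(1)]$ to $Z-\tilde Z$, where

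$$
\epsilon_k(u)=\gamma_k\,\omega_*^{l_k}R(\omega_*)^{-\kappa_k}\,e^{(k-2\kappa_k)u}.
$$

The prefactor is of the order of a power of $u$. The exponent $k-2\kappa_k$ is negative, odd for $k=1$ and even for $k=2$. So one contribution dominates, and the two cannot cancel. Call its parameters $\epsilon$ and $\kappa$.

At a zero of $\tilde Z$ we thus have $Z(\tilde\zeta_n)=\epsilon\,[(-1)^\kappa+o(1)]$. We also have $Z(\tilde\zeta_n)=(\tilde\zeta_n-\zeta_n)[1+o(1)]$, because $\partial_\zeta Z\to1$ at the limit points. Consequently

$$
\sum_n(\tilde\omega_n-\omega_n)=\frac{2M(-1)^\kappa}{\beta}\,\epsilon(u)\,[1+o(1)] .
$$

This sum is nonzero for large $u$ and tends to zero. It cannot be constant, which contradicts Eq. (C3). Hence $Z\equiv\tilde Z$. ∎
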